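\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Lu}{\mathbb{L}^1}
\newcommand{\OL}{\mathcal{O}(1)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\Upsilon}
\newcommand{\TV}{\hbox{\rm Tot.Var.}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{{\hfill $\square$}\medskip}

\begin{document}
\title{A short proof of the sharp convergence rate of the Glimm scheme
for nonlinear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
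\maketitle

\begin{abstract}
Let $u^\eps$ be the Glimm approximation, with mesh $\eps$ and a sampling
sequence of low discrepancy, of the problem
$$
u_t+F(u)_x=0,\qquad u(0,x)=\bar u(x),
\eqno(1)
$$
where $F$ is a strictly hyperbolic flux of class $C^3$ and $\bar u$ has small
total variation. We give a short proof that the $\Lu$ error is
$\OL\cdot\sqrt{\eps|\log\eps|}$. This contains the theorem of Ancona and
Marson, and its extension by Modena and Bianchini to arbitrary characteristic
fields. Changes of wave speed are measured by the cost functional of Baitenov
and Modena, whose required properties are proved here. The approximate and the
exact solution are then compared through a linear superposition of rigid jumps,
whose speeds are selected by averaging. The only results on conservation laws
that we quote concern the Riemann solver and the Lipschitz semigroup.
\end{abstract}

\tableofcontents

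\section{Introduction}
\label{sec:int}

The subject of this paper is the initial value problem
\begin{align}
\label{sys}
&u_t+F(u)_x=0\,,\\
\label{inda}
&u(0,x)=\bar u(x)\,,\qquad x\in\real\,,
\end{align}
for a flux $F:\Omega\to\real^N$ of class $C^3$ on an open set
$\Omega\subseteq\real^N$. The system is taken to be strictly hyperbolic:
$A(u)\doteq DF(u)$ has eigenvalues $\lambda_1(u)<\dots<\lambda_N(u)$, with
right and left eigenvectors $r_k(u)$, $l_k(u)$. Since shocks form in finite
time, one works with weak solutions whose jumps are admissible in the sense of
Liu \cite{Liu75}. For data of small total variation, the admissible solution is
the trajectory $t\mapsto S_t\bar u$ of the vanishing viscosity semigroup of
Bianchini and Bressan \cite{BB}.

Glimm \cite{Gl} obtained global solutions by his random choice method when each
function $\nabla\lambda_k\cdot r_k$ vanishes either identically (LD field) or
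nowhere (GNL field). Liu \cite{Liu77} made the method deterministic by tracing
waves. The theory was later carried over, see \cite{LY}, to systems with the
following property.
\begin{description}
\item[{\rm (H)}] Each field is GNL, or LD, or else $\nabla\lambda_k\cdot r_k$
vanishes exactly on finitely many smooth hypersurfaces, and on these its
derivative along $r_k$ is not zero.
\end{description}

The scheme is as follows. After a linear change of the variables $(t,x)$, all
eigenvalues lie in $[0,1]$. Fix $\Delta t=\Delta x=\eps$ and a sequence
$\{\theta_i\}_{i\geq0}\subset[0,1]$. On the cell $]j\eps,(j+1)\eps[$ put
$u^\eps(0,x)\doteq\bar u((j+\theta_0)\eps)$. For $(i-1)\eps\leq t<i\eps$, solve
exactly the Riemann problems at the nodes $((i-1)\eps,j\eps)$. If $U_j(\xi)$ is
the self-similar profile issuing from the $j$-th node, restart with
$$
u^\eps(i\eps,x)\doteq U_j(\theta_i)\,,\qquad x\in\,]j\eps,(j+1)\eps[\,.
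$$
For definiteness, profiles are right continuous. Following Bressan and Marson
\cite{BrM}, we require that, for all $n>m\geq1$,
\begin{equation}
\label{disc}
D_{m,n}\doteq\sup_{\lambda\in[0,1]}
\bigg|\lambda-\frac{\#\{m\leq i<n:\ \theta_i\leq\lambda\}}{n-m}\bigg|
\leq C_0\,\frac{1+\log(n-m)}{n-m}\,.
\end{equation}
For GNL or LD fields they showed that the $\Lu$ error is then
$o(1)\cdot\sqrt\eps\,|\log\eps|$. Ancona and Marson \cite{AM10} reached the
same rate under (H); see also Hua, Jiang and Yang \cite{HJY}. We prove their
theorem in the following form, in which (H) is not needed.

\begin{theorem}
\label{thm:main}
Let $F\in C^3$ be strictly hyperbolic, let $K\subset\Omega$ be compact, and let
$\{\theta_i\}$ satisfy \eqref{disc}. There are constants $\delta_0,C>0$ such
that, if $\bar u(-\infty)\in K$ and $\TV(\bar u)\leq\delta_0$, then for all
$T\geq0$ and $0<\eps\leq1/2$
\begin{equation}
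\label{rate}
\big\|u^\eps(T)-S_T\bar u\big\|_{\Lu}
\leq C\,(1+T)\,\TV(\bar u)\,\sqrt{\eps|\log\eps|}\,.
\end{equation}
In particular, uniformly with respect to such data,
$$
\lim_{\eps\to0}
\frac{\|u^\eps(T)-S_T\bar u\|_{\Lu}}{\sqrt\eps\,|\log\eps|}=0\,.
$$
\end{theorem}

The contribution of this paper is the proof. The limit is known without (H)
from Modena and Bianchini \cite{MB}, and the form \eqref{rate} comes merely from
optimizing a parameter in the last step. Systems that are not in conservation
form are discussed in Remark~\ref{rem:nc}.

Like the earlier proofs, ours has two parts. The first is a bound on the total
change of speed of the waves, weighted by their strengths. Bianchini's cubic
potential \cite{Bi2} is too weak for this. In \cite{AM10} it is supplemented by
a quadratic term adapted to the hypersurfaces in (H). General fluxes were
addressed in \cite{AM11}. Bianchini and Modena \cite{BM} report gaps in
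\cite{AM11,HJY}, and prove the bound with a potential that is nonlocal in time;
see also \cite{Mo}. Recently Baitenov and Modena found a potential that is local
in time, based on the \emph{cost} of a wave, both for scalar equations
\cite{BaM1} and for systems \cite{BaM2}. We use their cost, and claim no novelty
for it or for the fact that it controls changes of speed. What we supply is a
brief derivation. Every interaction is treated by one stability estimate,
Lemma~\ref{lem:stab}, and neither the cubic potential nor any known interaction
estimate is used, even for the bound on the total variation.

The second part turns this bound into an error estimate. In \cite{BrM,AM10} one
constructs, on short time intervals, an auxiliary front tracking function. Its
primary fronts join the initial and final positions of the traced waves, and
secondary fronts carry the errors created when they cross. For a general flux
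this step is the object of the long paper \cite{MB}, where the estimates of
\cite{BM} have to be extended to the interactions occurring in a whole time
interval.

Our main simplification concerns this part. We keep the short intervals and the
straight fronts of \cite{BrM}, but never subdivide a shock and never solve an
interaction. Each front keeps its jump vector and passes through the others, as
in LeVeque's large time step method \cite{LeV}. It follows one of its own
infinitesimal waves, picked at random. The resulting Lemma~\ref{lem:comp} makes
no reference to the Glimm scheme, and to apply it one only needs estimates for
a single time step.

\section{Preliminaries}
\label{sec:pre}

Since $K$ is compact, it suffices to treat data with
$|\bar u(-\infty)-u_0|\leq\delta$, where $u_0\in K$ is fixed and $\delta>0$ is
as small as we wish. The symbol $\OL$ stands for a nonnegative quantity bounded
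in terms of $F,K,u_0,C_0$ only, hence independently of $\delta$. All the states
we consider lie within $\OL\cdot\delta$ of $u_0$, and all waves have strength
$\OL\cdot\delta$. For the scheme, this is verified in
Proposition~\ref{pro:ups}.

We quote two results. The first is the existence of the semigroup
\cite[Theorem~1 and \S\S13--15]{BB}. Its domain $\mathcal D$ contains every $z$
with $z(-\infty)\in K$ and sufficiently small total variation, and
$$
\|S_tz-S_{t'}z'\|_{\Lu}\leq L\big(\|z-z'\|_{\Lu}+|t-t'|\big)\,.
$$
It has finite propagation speed. If $z$ is a step function (always with finitely
many jumps), $S_tz$ consists of the solutions of the Riemann problems at the
jumps, until two of them meet. As for any Lipschitz semigroup
\cite[Theorem~2.9]{Br}, each $\Lu$-Lipschitz path $Z:[0,t]\to\mathcal D$
satisfies
\begin{equation}
\label{errf}
\|Z(t)-S_tZ(0)\|_{\Lu}\leq L\int_0^t\liminf_{h\to0+}
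\frac{\|Z(t'+h)-S_hZ(t')\|_{\Lu}}{h}\,dt'\,.
\end{equation}

The second is the Riemann solver. Normalize $|r_k(u_0)|=1$ and
$\langle l_k(u_0),r_k(u)\rangle=1$. The equations of viscous traveling waves,
\begin{equation}
\label{tw}
u'=p\,,\qquad p'=(A(u)-\sigma)p\,,\qquad\sigma'=0\,,
\end{equation}
have a center manifold $p=v\,\widetilde r_k(u,v,\sigma)$ at
$(u_0,0,\lambda_k(u_0))$, where $v=\langle l_k(u_0),p\rangle$. With
$\widetilde\lambda_k\doteq\langle l_k(u_0),A(u)\widetilde r_k\rangle$, one has
\begin{equation}
\label{v0}
\widetilde r_k(u,0,\sigma)=r_k(u)\,,\qquad
\widetilde\lambda_k(u,0,\sigma)=\lambda_k(u)\,.
\end{equation}
Write $\conv_If$ for the lower convex envelope of $f$ on an interval $I$.

\begin{theorem}[\cite{BB,Bi1}]
\label{thm:rs}
Let $u^L$ be close to $u_0$, and let $s=\iota\ell$, with $\iota=\pm1$ and
$\ell\geq0$ small. Near $(u_0,0,\lambda_k(u_0))$ there is a unique Lipschitz
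curve $\gamma=(u,v,\sigma)$, defined on $[0,\ell]$, such that $u(0)=u^L$ and
\begin{equation}
\label{wave}
\begin{aligned}
u'&=\rho\doteq\iota\,\widetilde r_k(u,\iota v,\sigma)\,,\qquad&
f(\tau)&\doteq\int_0^\tau\widetilde\lambda_k(u,\iota v,\sigma)\,,\\
v&=f-\conv_{[0,\ell]}f\,,&
\sigma&=\big(\conv_{[0,\ell]}f\big)'\,.
\end{aligned}
\end{equation}
Let $\gamma_1,\dots,\gamma_N$ be such curves for $k=1,\dots,N$ and
$s=s_1,\dots,s_N$, the first starting at the state $u^L$ and each of the others
at the final state of the preceding one. Let $u^R$ be the final state of
$\gamma_N$. Then $(s_1,\dots,s_N)\mapsto u^R$ is bi-Lipschitz from a
neighborhood of $0$ onto a neighborhood of $u^L$, uniformly in $u^L$, and the
Riemann problem $(u^L,u^R)$ has the solution $U(x/t)$, where
\begin{equation}
\label{prof}
U(\xi)=u^L+\sum_{k=1}^N\int_{\{\sigma_k\leq\xi\}}\rho_k(\tau)\,d\tau\,.
\end{equation}
\end{theorem}

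For $s<0$, system \eqref{wave} is the usual one with the concave envelope, after
changing the signs of $\tau$, $v$ and $f$. We call $\gamma$ the \emph{wave} of
family $k$, size $s$ and strength $\ell$ issuing from $u^L$. Its \emph{reduced
flux} is $f$, and its \emph{jump} is $[\gamma]\doteq\int_0^\ell\rho$. The list
$\gamma_1,\dots,\gamma_N$ is the \emph{fan} of $(u^L,u^R)$.

\begin{remark}
\label{rem:reg}
{\rm As in \cite{AM10}, the quoted results are applied with $F\in C^3$. In this
case $\widetilde r_k$ and $\widetilde\lambda_k$ can be taken of class $C^2$.
Indeed, replacing the unknown $p$ by $c=F(u)-\sigma u-p$ is a $C^3$ change of
variables, which turns \eqref{tw} into the $C^3$ system $u'=F(u)-\sigma u-c$,
$c'=0$, $\sigma'=0$. So there is a center manifold of class $C^3$, and the
division by $v$ loses one derivative.}
\end{remark}

We record some direct consequences. The function $v$ is nonnegative, vanishes
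at $0$ and $\ell$, and $|v'|=\OL$. Also
$|\rho-\iota r_k(u_0)|=\OL\cdot\delta$, so that $|\rho|\leq2$. The speed
$\sigma$ is nondecreasing along a fan, and it is constant on each component
$]a,b[$ of $\{v>0\}$. It lies in $[0,1]$: on such a component
$\lambda_k(u(b))\leq\sigma\leq\lambda_k(u(a))$, while $\sigma=\lambda_k(u)$ at
interior zeros of $v$. By \eqref{v0} and Remark~\ref{rem:reg},
\begin{equation}
\label{dsig}
|\partial_\sigma\widetilde r_k|+|\partial_\sigma\widetilde\lambda_k|
=\OL\cdot|v|\,.
\end{equation}
Since $v\sigma'=0$ a.e., the term containing $\sigma'$ drops out when we
differentiate $f'$. Hence, a.e.,
\begin{equation}
\label{fsec}
f''=G(\gamma)\,,\qquad
G(u,v,\sigma)\doteq\iota\big[\nabla_u\widetilde\lambda_k\cdot\widetilde r_k
+(\widetilde\lambda_k-\sigma)\,\partial_v\widetilde\lambda_k\big]
(u,\iota v,\sigma)\,,
\end{equation}
and $G$ is bounded and Lipschitz continuous.

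The next two facts are well known. Recall that the convex envelope of a $C^1$
function is $C^1$, and is locally affine where it lies strictly below the
function.

\begin{lemma}
\label{lem:env}
Let $f_1,f_2\in C^1(I)$, and let $J\subseteq I$ be compact intervals.
\begin{enumerate}
\item[(i)] The function $g\doteq\conv_Jf_1-\conv_If_1$ is nonnegative and convex
on $J$.
\item[(ii)]
$\|(\conv_If_1)'-(\conv_If_2)'\|_{\Lu(I)}\leq\|f_1'-f_2'\|_{\Lu(I)}$.
\end{enumerate}
\end{lemma}
\pf (i) Clearly $g\geq0$. Where $g>0$ we have $\conv_If_1<f_1$, so $g$ is
locally convex there. Hence $g$ cannot be positive between two of its zeros.
Its zero set is thus an interval, possibly empty, with a convex nonnegative
piece on either side, and $g$ is convex.

(ii) Put $g_i\doteq\conv_If_i$, and let $a<b$ be the ends of a component of
$\{g_1'>g_2'\}$. If $g_1(a)<f_1(a)$, then $a$ is interior to $I$, and just to
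the right of $a$ we have $g_1'=g_1'(a)=g_2'(a)\leq g_2'$, which is false. So
$g_1(a)=f_1(a)$, and likewise $g_2(b)=f_2(b)$. Therefore
$\int_a^b(g_1'-g_2')\leq\int_a^b(f_1'-f_2')$. Sum over the components, and do
the same for $\{g_2'>g_1'\}$.
\qed

We shall trace infinitesimal waves, as in the Lagrangian representation of
\cite{BM}.

\begin{definition}
\label{def:match}
The set $W$ of \emph{particles} of a finite list of waves is the disjoint union
of their parameter intervals, in the order of the list. It carries the Lebesgue
measure $|\cdot|$ and the functions $\rho$ and $\sigma$. A \emph{matching} $\pi$
from $W$ to another such set $W^*$ is an injective piecewise translation,
defined on a finite union of intervals of $W$. Its \emph{defect} is the sum of
\begin{enumerate}
\item the measure of the unmatched particles of $W$ and of $W^*$;
\item the integral of $|\rho\circ\pi-\rho|+|\sigma\circ\pi-\sigma|$ over the
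domain of $\pi$;
\item the product measure of the \emph{inverted} pairs, those with $w<w'$ and
$\pi(w)>\pi(w')$.
\end{enumerate}
\end{definition}
The defect of a composition is at most the sum of the defects. The particles of
a step function are those of the fans at its jumps, listed from left to right.
We write $y(w)$ for the position of the jump to which $w$ belongs.

\section{The case of a single wave}
\label{sec:one}

Let $f\in C^{1,1}(I)$, with $|f''|\leq M$. A point $c$ cuts $I$ into a left part
$I'$ and a right part $I''$. The \emph{height} of this cut is
$$
H_f(I,c)\doteq f(c)-\conv_If(c)\,.
$$
It is the largest amount by which $f(c)$ exceeds a chord of $f$ with ends
$a\leq c\leq b$ in $I$. For a given chord this amount equals
$-\int_a^b\varphi f''$, where $\varphi$ is the tent function on $[a,b]$ with
peak $\varphi(c)=(c-a)(b-c)/(b-a)$. Hence, for any other $f^*\in C^{1,1}(I)$,
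\begin{align}
\label{H1}
H_f(I,c)&\leq\tfrac M2\,|I'|\,|I''|\,,\\
\label{H2}
|H_f(I,c)-H_{f^*}(I,c)|&\leq\min\{|I'|,|I''|\}\,\|(f-f^*)''\|_{\Lu(I)}\,.
\end{align}

\begin{definition}[Baitenov and Modena \cite{BaM1}]
Cut $I$ in two, then cut one of the pieces, and so on, finitely many times. Add
up the heights of the cuts, each computed in the piece being cut. The
\emph{cost} $\Phi_f(I)$ is the supremum of these sums; it is zero if $|I|=0$.
The cost of a wave is $\Phi(\gamma)\doteq\Phi_f([0,\ell])$, where $f$ is its
reduced flux.
\end{definition}

\begin{lemma}
\label{lem:cost}
One has $0\leq\Phi_f(I)\leq M|I|^2$, and
\begin{gather}
\label{C1}
|\Phi_f(I)-\Phi_{f^*}(I)|\leq|I|\,\|(f-f^*)''\|_{\Lu(I)}\,,\\
\label{C2}
H_f(I,c)\leq\Phi_f(I)-\Phi_f(I')-\Phi_f(I'')\leq\kappa\,|I'|\,|I''|\,,
\end{gather}
where $\kappa=0$ if $H_f(I,c)=0$, and $\kappa=M/2$ otherwise.
\end{lemma}
\pf Suppose that a function $\Psi\geq0$ of the subintervals of $I$ satisfies
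\begin{equation}
\label{super}
\Psi(J)-\Psi(J')-\Psi(J'')\geq H_f(J,\tau)
\end{equation}
whenever $\tau$ cuts $J$ into $J',J''$. Then each cut lowers the sum of $\Psi$
over the pieces by at least its height, and so $\Phi_f(I)\leq\Psi(I)$.

Put $\mu(J)\doteq\|(f-f^*)''\|_{\Lu(J)}$. We have
$$
|J|\mu(J)-|J'|\mu(J')-|J''|\mu(J'')\geq\min\{|J'|,|J''|\}\,\mu(J)\,.
$$
For $f^*=0$, by \eqref{H2}, we may thus take $\Psi(J)=|J|\mu(J)$, which gives
$\Phi_f(I)\leq M|I|^2$. The lower bound in \eqref{C2} follows by making the
first cut at $c$. For general $f^*$, this lower bound and \eqref{H2} show that
$\Psi(J)=\Phi_{f^*}(J)+|J|\mu(J)$ satisfies \eqref{super}. By symmetry we get
\eqref{C1}.

For the upper bound in \eqref{C2}, take
$$
\Psi(J)=\Phi_f(J\cap I')+\Phi_f(J\cap I'')+\kappa\,|J\cap I'|\,|J\cap I''|\,.
$$
Only intervals $J=[a,b]$ with $a<c<b$ have to be checked. For these,
$H_f(J,c)\leq\kappa(c-a)(b-c)$, by \eqref{H1} or because
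$H_f(J,c)\leq H_f(I,c)=0$. This is \eqref{super} for $\tau=c$. If $\tau<c$, the
left side of \eqref{super} is at least $H_f([a,c],\tau)+\kappa(\tau-a)(b-c)$.
On the other hand, by Lemma~\ref{lem:env}(i) the function
$H_f(J,\cdot)-H_f([a,c],\cdot)$ is convex on $[a,c]$, so that
$$
H_f(J,\tau)-H_f([a,c],\tau)\leq\frac{\tau-a}{c-a}\,H_f(J,c)
\leq\kappa(\tau-a)(b-c)\,.
$$
Thus \eqref{super} holds. The case $\tau>c$ is symmetric.
\qed

In particular, removing an end of $I$ has little effect on the cost:
\begin{equation}
\label{C3}
0\leq\Phi_f(I)-\Phi_f(I')\leq M\,|I|\,|I''|\,,
\end{equation}
and the same holds with $I'$ and $I''$ exchanged. For reduced fluxes, $M=\OL$ by
\eqref{fsec}.

We now compare a portion of a wave with a complete wave. The use of $\Lu$ norms
for $\sigma$ and $f''$ follows \cite{BM}.

\begin{lemma}
\label{lem:stab}
Let $\gamma$ be a wave of strength $\ell$, and let $I=[a,b]\subseteq[0,\ell]$.
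Let $\gamma^*$ be a wave of the same family and sign, of strength $|I|$, with
its parameter interval translated to $I$. Set
$$
d\doteq|u(a)-u^*(a)|+v(a)+v(b)\,.
$$
Then
\begin{gather}
\label{S1}
\|\rho-\rho^*\|_{\Lu(I)}+|\Phi_f(I)-\Phi(\gamma^*)|=\OL\cdot|I|\,d\,,\\
\label{S2}
\|\sigma-\sigma^*\|_{\Lu(I)}\leq v(a)+v(b)+\OL\cdot|I|\,d\,.
\end{gather}
If $d=0$, then $\gamma^*=\gamma$ on $I$.
\end{lemma}
\pf All norms are taken on $I$. Normalize $f^*(a)=f(a)$, and put
$$
E\doteq\|\rho-\rho^*\|_{\Lu}+\|(f-f^*)'\|_{\Lu}\,,\qquad
g\doteq\conv_If-\conv_{[0,\ell]}f\,.
$$
The function $g$ is convex and nonnegative, with end values $v(a)$ and $v(b)$.
So both $\|g\|_\infty$ and $\|g'\|_{\Lu}$ are at most $v(a)+v(b)$. From
\begin{align*}
v-v^*&=g+(f-f^*)-(\conv_If-\conv_If^*)\,,\\
\sigma-\sigma^*&=-g'+(\conv_If-\conv_If^*)'
\end{align*}
and Lemma~\ref{lem:env}(ii), we obtain
$$
\|u-u^*\|_\infty\leq d+E\,,\quad\ \|v-v^*\|_\infty\leq d+2E\,,\quad\
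\|\sigma-\sigma^*\|_{\Lu}\leq v(a)+v(b)+E\,.
$$
Since $v^*=\OL\cdot|I|$, it follows from \eqref{wave} and \eqref{dsig} that
$$
E=\OL\cdot\int_I\big(|u-u^*|+|v-v^*|+v^*|\sigma-\sigma^*|\big)
=\OL\cdot|I|\,(d+E)\,.
$$
As $|I|$ is small, $E=\OL\cdot|I|\,d$. This proves the bounds on $\rho$ and
$\sigma$, and also $\|\gamma-\gamma^*\|_{\Lu}=\OL\cdot d$. The bound on the cost
now follows from \eqref{fsec} and \eqref{C1}.
\qed

\begin{remark}
\label{rem:cut}
{\rm Divide a wave into the parts $\{\sigma\leq\theta\}$ and
$\{\sigma>\theta\}$. The dividing point is a zero of $v$, because $\sigma$ is
locally constant where $v>0$. By Lemma~\ref{lem:stab} with $d=0$, both parts are
again waves, with the same $\rho$ and $\sigma$. By \eqref{C2} with $\kappa=0$,
their costs add up to the original cost.}
\end{remark}

\section{The interaction potential}
\label{sec:ip}

We first perturb one Riemann problem, and then merge two of them.

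\begin{lemma}
\label{lem:pert}
Let two Riemann problems have the same left state, and right states at distance
$\eta$. Then the sizes and the costs of their waves differ by $\OL\cdot\eta$,
and their fans admit a matching with defect $\OL\cdot\eta$.
\end{lemma}
\pf By the bi-Lipschitz property in Theorem~\ref{thm:rs}, the sizes of the two
$k$-waves differ by $\OL\cdot\eta$ for every $k$, and hence so do their left
states. If the two $k$-waves have the same sign, apply Lemma~\ref{lem:stab} with
$\gamma$ the longer one, $\gamma^*$ the shorter one, and $I$ the parameter
interval of $\gamma^*$. The rest of $\gamma$ has length $\OL\cdot\eta$, so
$d=\OL\cdot\eta$. Match the two copies of $I$, and use \eqref{C3} to discard the
rest. If they do not have the same sign, both have strength $\OL\cdot\eta$, and
we leave them unmatched.
\qed

Let now $\gamma_k'$, $\gamma_k''$, $\gamma_k$ be the waves of the Riemann
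problems $(u^L,u^M)$, $(u^M,u^R)$, $(u^L,u^R)$, respectively. In this section
primes label the incoming waves and are not derivatives. The transversal
interaction and the cancellation are
$$
q\doteq\sum_{j>k}\ell_j'\ell_k''\,,\qquad
\C\doteq\sum_k\C_k\,,\qquad
\C_k\doteq\begin{cases}\min\{\ell_k',\ell_k''\}&\text{if }s_k's_k''<0\,,\\
0&\text{otherwise.}\end{cases}
$$
Let $\hat\gamma_1,\dots,\hat\gamma_N$ be the fan issuing from $u^L$ with sizes
$s_k'+s_k''$, and set
$$
\HH\doteq\sum_k\HH_k\,,\qquad
\HH_k\doteq\begin{cases}\hat v_k(\ell_k')&\text{if }s_k's_k''\geq0\,,\\
0&\text{otherwise.}\end{cases}
$$
Note that $\HH_k=\OL\cdot\ell_k'\ell_k''$ by \eqref{H1}.

\begin{lemma}
\label{lem:int}
With $\eta\doteq q+\delta(\C+\HH)$, one has
\begin{gather}
\label{I1}
\sum_k|s_k-s_k'-s_k''|=\OL\cdot\eta\,,\\
\label{I2}
\sum_k\big[\Phi(\gamma_k)-\Phi(\gamma_k')-\Phi(\gamma_k'')\big]
\geq\HH-\OL\cdot\eta\,.
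\end{gather}
Moreover, there is a matching from
$\gamma_1',\dots,\gamma_N',\gamma_1'',\dots,\gamma_N''$ to
$\gamma_1,\dots,\gamma_N$ with defect $\OL\cdot(q+\C+\HH)$.
\end{lemma}
\pf We show by induction on $k$ that
\begin{enumerate}
\item[(a)] $\big|[\hat\gamma_k]-[\gamma_k']-[\gamma_k'']\big|=\OL\cdot\eta$;
\item[(b)]
$\Phi(\hat\gamma_k)-\Phi(\gamma_k')-\Phi(\gamma_k'')\geq\HH_k-\OL\cdot\eta$;
\item[(c)] there is an increasing matching from $\gamma_k',\gamma_k''$ to
$\hat\gamma_k$ with defect $\OL\cdot(\C_k+\HH_k+\eta)$.
\end{enumerate}
The left state of each wave is $u^L$ plus the jumps of the waves preceding it.
Hence (a), for the families $j<k$, gives
\begin{align*}
d'&\doteq|\hat u_k(0)-u_k'(0)|
=\OL\cdot\Big(\eta+\sum_{j<k}\ell_j''\Big)\,,\\
d''&\doteq|\hat u_k(0)+[\gamma_k']-u_k''(0)|
=\OL\cdot\Big(\eta+\sum_{j>k}\ell_j'\Big)\,,
\end{align*}
and therefore
\begin{equation}
\label{dd}
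\ell_k'd'+\ell_k''d''=\OL\cdot\eta\,.
\end{equation}
There are two cases.
\begin{enumerate}
\item $s_k's_k''\geq0$.

Cut the parameter interval of $\hat\gamma_k$ at $\ell_k'$ into $I'$ and $I''$.
This cut has height $\HH_k$. Apply Lemma~\ref{lem:stab} to $\hat\gamma_k$ on
$I'$, with $\gamma^*=\gamma_k'$. Here $d=d'+\HH_k$, so $|I'|\,d=\OL\cdot\eta$ by
\eqref{dd}. In particular \eqref{S1} yields
$$
|\hat u_k(\ell_k')-u_k''(0)|\leq d''+\OL\cdot\eta\,.
$$
Apply the lemma again on $I''$, with $\gamma^*=\gamma_k''$. Now
$d\leq d''+\HH_k+\OL\cdot\eta$, so $|I''|\,d=\OL\cdot\eta$ as well. Then (a)
follows from \eqref{S1}, and (b) from \eqref{S1} and the lower bound in
\eqref{C2}. Matching $\gamma_k'$ with $I'$ and $\gamma_k''$ with $I''$, we get
(c) from \eqref{S1} and \eqref{S2}.

\item $s_k's_k''<0$.

Apply Lemma~\ref{lem:stab} with $\gamma^*=\hat\gamma_k$ and with
$$
\gamma=\gamma_k'\,,\ I=[0,\ell_k'-\ell_k'']\quad\text{if }\ell_k'\geq\ell_k''\,,
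\qquad
\gamma=\gamma_k''\,,\ I=[\ell_k',\ell_k'']\quad\text{otherwise.}
$$
Since $u$ and $v$ are uniformly Lipschitz, $d\leq d'+\OL\cdot\C_k$ in the first
case and $d\leq d''+\OL\cdot\C_k$ in the second. In both,
$|I|\,d=\OL\cdot\eta$ by \eqref{dd}. Match $I$ with $\hat\gamma_k$. What is left
over is the rest of $\gamma$ and the other incoming wave, each of length $\C_k$.
This gives (c). On these two pieces $\rho$ is within $\OL\cdot\delta$ of
$\pm r_k(u_0)$, with opposite signs, so their jumps cancel up to
$\OL\cdot\delta\,\C_k$. By Lemma~\ref{lem:cost} and \eqref{C3}, discarding them
lowers the cost by $\OL\cdot\delta\,\C_k$. Together with \eqref{S1}, this gives
(a) and (b).
\end{enumerate}
The matchings in (c) combine into a matching from the incoming waves to
$\hat\gamma_1,\dots,\hat\gamma_N$. It can only invert a particle of $\gamma_j'$
with one of $\gamma_k''$ for $j>k$, and such pairs have measure $q$. By (a), the
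final state of $\hat\gamma_N$ is within $\OL\cdot\eta$ of $u^R$. We may thus
pass from the $\hat\gamma_k$ to the $\gamma_k$ by Lemma~\ref{lem:pert}, and all
three assertions follow.
\qed

We turn to the scheme. Until the last step of \S\ref{sec:con}, assume that
$\bar u$ is constant outside a bounded interval. Then
$u^i\doteq u^\eps(i\eps,\cdot)$ is a step function. Let $W_i$ be its set of
particles, and define:
\begin{itemize}
\item $V_i\doteq|W_i|$, the total strength of its waves;
\item $Q_i$, Glimm's transversal potential, which is the measure of the pairs
$w<w'$ in $W_i$ such that $w$ belongs to a higher family than $w'$;
\item $P_i$, the sum of the costs of its waves.
\end{itemize}
For a constant $C_1$ to be chosen below, put
$$
\ups_i\doteq V_i+C_1Q_i-P_i\,.
$$

\begin{proposition}
\label{pro:ups}
One can choose $C_1$ and $\delta$ so that, if $V_0\leq\delta/4$, the scheme is
defined for all times, and for every $i\geq1$
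$$
V_i\leq4V_0\,,\qquad0\leq\ups_i\leq\ups_{i-1}\leq2V_0\,.
$$
Moreover, there is a matching $\pi_i$ from $W_{i-1}$ to $W_i$, with defect
$\OL\cdot(\ups_{i-1}-\ups_i)$, such that
\begin{equation}
\label{move}
y(\pi_i(w))=\begin{cases}y(w)+\eps&\text{if }\sigma(w)>\theta_i\,,\\
y(w)&\text{if }\sigma(w)\leq\theta_i\,.\end{cases}
\end{equation}
\end{proposition}
\pf Assume inductively that $V_{i-1}\leq\delta$. Then all the states in the fans
of $u^{i-1}$, and hence the values of $u^i$, lie within $3\delta$ of $u_0$.
Divide each of these fans into a slow part $\{\sigma\leq\theta_i\}$ and a fast
part $\{\sigma>\theta_i\}$. By Remark~\ref{rem:cut} both parts are fans, and the
total cost is unchanged. By \eqref{prof}, the state between them is the sampled
value. So the fan of $u^i$ at $j\eps$ results from merging the fast part from
$(j-1)\eps$ with the slow part from $j\eps$.

Apply Lemma~\ref{lem:int} at each node, and let $q,\C,\HH,\eta$ now denote the
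sums over all nodes. Note that $\eta=\OL\cdot\delta^2$. The node at which a
particle arrives is a nondecreasing function of the particle. Hence the
matchings at the nodes form a matching $\pi_i$ that satisfies \eqref{move} and
has defect $\OL\cdot(q+\C+\HH)$. By \eqref{I1} and \eqref{I2},
$$
V_i-V_{i-1}\leq-2\,\C+\OL\cdot\eta\,,\qquad
P_i-P_{i-1}\geq\HH-\OL\cdot\eta\,.
$$
If $a_{jk}$ is the measure of the particles of family $k$ arriving at $j\eps$,
then
$$
Q_{i-1}=q+\sum_{j<j'}\,\sum_{k>k'}a_{jk}\,a_{j'k'}\,.
$$
The value $Q_i$ is the same double sum formed with the outgoing strengths. By
\eqref{I1}, these exceed the $a_{jk}$ by at most $\OL\cdot\eta$ in total. Thus
$Q_i-Q_{i-1}\leq-q+\OL\cdot\delta\eta$. Altogether, with $C_2$ independent of
$C_1$ and $\delta$,
$$
\ups_i-\ups_{i-1}\leq-C_1q-2\,\C-\HH
+C_2(1+C_1\delta)\big(q+\delta(\C+\HH)\big)\,.
$$
Take $C_1=2C_2+1$, and $\delta$ so small that $C_1\delta\leq1$ and
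$4C_2\delta\leq1$. Then
$$
\ups_i-\ups_{i-1}\leq-\tfrac12\,(q+\C+\HH)\,,
$$
which also gives the bound on the defect. Finally, $Q$ and $P$ are
$\OL\cdot V^2$. So, for $\delta$ small, $V/2\leq\ups\leq2V$ whenever
$V\leq2\delta$. Since $V_i\leq\delta+\OL\cdot\delta^2\leq2\delta$, we obtain
$V_i\leq2\ups_i\leq2\ups_0\leq4V_0\leq\delta$. This closes the induction.
\qed

\section{Wave tracing for general systems}
\label{sec:wt}

Let $z$ be a step function with particles $W$, and let $p:W\to\real$ be bounded
and measurable. Moving each particle $w$ with the constant speed $p(w)$, and
keeping its vector $\rho(w)$ fixed, produces the function
$$
z^p(t,x)\doteq z(-\infty)+\int_{\{w:\ y(w)+tp(w)\leq x\}}\rho(w)\,dw\,.
$$
Thus $z^p(0)=z$ and, by \eqref{prof}, $z^\sigma(t)=S_tz$ for small $t$. Since
$|\rho|\leq2$,
\begin{equation}
\label{lipp}
\|z^p(t)-z^{\tilde p}(t)\|_{\Lu}\leq2t\,\|p-\tilde p\|_{\Lu(W)}\,.
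\end{equation}
We measure the error in the speeds, together with the amount of crossing before
time $t$, by
$$
\E_t(p)\doteq\|p-\sigma\|_{\Lu(W)}
+\Big|\big\{w<w':\ y(w)+tp(w)>y(w')+tp(w')\big\}\Big|\,.
$$

\begin{proposition}
\label{pro:wt}
In the setting of Proposition~\ref{pro:ups}, let $0\leq m<n$, and put
$z\doteq u^m$, $t\doteq(n-m)\eps$, $B\doteq\ups_m-\ups_n$. Then there is a
measurable $p:W_m\to[0,1]$ such that
\begin{gather}
\label{W1}
\E_t(p)\leq\OL\cdot B+V_m\,D_{m+1,n+1}\,,\\
\label{W2}
\|u^n-z^p(t)\|_{\Lu}=\OL\cdot tB\,.
\end{gather}
\end{proposition}
\pf Let $\T\subseteq W_m$ be the domain of $\pi_n\circ\dots\circ\pi_{m+1}$. For
$w\in\T$, let $w_m=w,\,w_{m+1},\dots,w_n$ be its successive images, and put
$$
e(w)\doteq\sum_{m<i\leq n}
\big(|\rho(w_i)-\rho(w_{i-1})|+|\sigma(w_i)-\sigma(w_{i-1})|\big)\,.
$$
The defects of $\pi_{m+1},\dots,\pi_n$ add up to $\OL\cdot B$, and matchings
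preserve measure. Hence
\begin{equation}
\label{tr}
\int_\T e=\OL\cdot B\,,\qquad
\big|W_i\setminus\{w_i:w\in\T\}\big|=\OL\cdot B\quad(m\leq i\leq n)\,.
\end{equation}
Set $p\doteq0$ outside $\T$. On $\T$, recalling \eqref{move}, set
$$
p(w)\doteq\frac{y(w_n)-y(w)}{t}
=\frac{\#\{m<i\leq n:\ \theta_i<\sigma(w_{i-1})\}}{n-m}\,.
$$
Each $\sigma(w_{i-1})$ lies between $\sigma(w)-e(w)$ and $\sigma(w)+e(w)$.
Counting the $\theta_i$ below these two levels, we find
$$
|p(w)-\sigma(w)|\leq e(w)+D_{m+1,n+1}\qquad\forall~w\in\T\,.
$$
A pair counted in $\E_t(p)$ either has a member outside $\T$, or is inverted by
one of the $\pi_i$. Such pairs have measure $\OL\cdot B$. With \eqref{tr}, this
proves \eqref{W1}.

By \eqref{prof} and the restarting rule, for a.e.\ $x$,
$$
u^i(x)-u^{i-1}(x)=-\int_{\{w\in W_{i-1}:\ \sigma(w)>\theta_i\}}
\rho(w)\,\chi_{[y(w),\,y(w)+\eps[}(x)\,dw\,.
$$
By \eqref{move} and \eqref{tr}, for $m<i\leq n$ the right side is within
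$\OL\cdot\eps B$, in $\Lu$, of
$$
-\int_\T\rho(w)\,\chi_{[y(w_{i-1}),\,y(w_i)[}(x)\,dw\,.
$$
The sum of these last expressions over $i$ is $z^p(t,x)-z(x)$, and \eqref{W2}
follows.
\qed

\section{Conclusion}
\label{sec:con}

It remains to compare $z^p$ with the exact solution, and to add up the errors.

\subsubsection*{Step 1.}

\begin{lemma}
\label{lem:comp}
Let $z$ be a step function with $z(-\infty)\in K$, $|z(-\infty)-u_0|\leq\delta$
and $|W|\leq\delta$. For every measurable $p:W\to[0,1]$ and every $t>0$,
$$
\|S_tz-z^p(t)\|_{\Lu}=\OL\cdot t\,\E_t(p)\,.
$$
\end{lemma}
\pf Fix $0<\nu<1$. Divide the waves of $z$ as in Remark~\ref{rem:cut}, at the
levels $\theta=\nu,2\nu,\dots$ This splits $W$ into finitely many intervals
$I_1<I_2<\cdots$ of positive length. Each $I_\alpha$ is a wave, and on it
$\sigma$ oscillates by at most $\nu$.

\smallskip
\emph{Choice of the speeds.} Pick points $w_\alpha\in I_\alpha$ independently
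and uniformly, and let $\tilde p$ be equal to $p(w_\alpha)$ on $I_\alpha$. The
mean of $\|\tilde p-\sigma\|_{\Lu}$ is at most $\|p-\sigma\|_{\Lu}+\nu|W|$. Under
$\tilde p$, two particles of the same $I_\alpha$ never cross. For
$\alpha<\beta$, the pairs in $I_\alpha\times I_\beta$ cross under $\tilde p$
exactly when $(w_\alpha,w_\beta)$ crosses under $p$. So their contribution to
$\E_t(\tilde p)$ is, in the mean, equal to their contribution to $\E_t(p)$.
Hence $\E_t(\tilde p)\leq\E_t(p)+\nu|W|$ for some choice of the $w_\alpha$.

Fix such a choice, and add $\alpha\nu'$ to $\tilde p$ on $I_\alpha$, with
$\nu'>0$ very small. This creates no new crossing. The values
$p_\alpha\in[0,2]$ of $\tilde p$ are now distinct, and
\begin{equation}
\label{avg}
\E_t(\tilde p)\leq\E_t(p)+\nu\,.
\end{equation}

\emph{Error of one front.} Let $Z\doteq z^{\tilde p}$. This is a Lipschitz path
in $\mathcal D$, since its total variation is at most $2\delta$. Let $m_\alpha$
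be the total length of the $I_\beta$ that cross $I_\alpha$, from either side,
before time $t$. Except at finitely many times $t'\in[0,t]$, the fronts
$I_\alpha$ occupy distinct positions. At such a time, let $Z_\alpha^\pm$ be the
states of $Z(t')$ on the two sides of the front $I_\alpha$. Then
$$
Z_\alpha^+-Z_\alpha^-=\int_{I_\alpha}\rho\,.
$$
Fronts move along straight lines, so two fronts that do not cross keep their
order on $[0,t]$. Hence $Z_\alpha^-$ is within $2m_\alpha$ of the left state of
the wave $I_\alpha$.

Let $\gamma^*$ be the wave issuing from $Z_\alpha^-$ with the family and size of
$I_\alpha$. By Lemma~\ref{lem:stab} with $d\leq2m_\alpha$, the identity matches
$I_\alpha$ with $\gamma^*$ with defect $\OL\cdot|I_\alpha|m_\alpha$. In
particular, the final state of $\gamma^*$ is within
$\OL\cdot|I_\alpha|m_\alpha$ of $Z_\alpha^+$. By Lemma~\ref{lem:pert}, we can
therefore match $I_\alpha$ with the fan $W^\alpha$ of
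$(Z_\alpha^-,Z_\alpha^+)$, with a defect of the same order. It follows that
$$
\int_{W^\alpha}|\sigma-p_\alpha|\leq\int_{I_\alpha}|\sigma-p_\alpha|
+\OL\cdot|I_\alpha|\,m_\alpha\,.
$$

\emph{Sum over the fronts.} For small $h$, both $S_hZ(t')$ and $Z(t'+h)$ are
obtained by moving the particles of the fans $W^\alpha$, with the speeds
$\sigma$ and $p_\alpha$ respectively. Also, $\sum_\alpha|I_\alpha|m_\alpha$ is
twice the second term of $\E_t(\tilde p)$. So \eqref{lipp} gives
$$
\frac{\|Z(t'+h)-S_hZ(t')\|_{\Lu}}{h}
\leq2\sum_\alpha\int_{W^\alpha}|\sigma-p_\alpha|=\OL\cdot\E_t(\tilde p)\,.
$$
By \eqref{errf}, $\|Z(t)-S_tz\|_{\Lu}=\OL\cdot t\,\E_t(\tilde p)$. By
\eqref{lipp} again,
$\|Z(t)-z^p(t)\|_{\Lu}\leq2t\big(\E_t(\tilde p)+\E_t(p)\big)$. Now use
\eqref{avg} and let $\nu\to0$.
\qed

\subsubsection*{Step 2.}
We have $V_0=\OL\cdot\TV(\bar u)$, so Proposition~\ref{pro:ups} applies if
$\delta_0$ is small. Proposition~\ref{pro:wt}, Lemma~\ref{lem:comp} and
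\eqref{disc} then give, for all $0\leq m<n$,
\begin{equation}
\label{block}
\big\|u^n-S_{(n-m)\eps}u^m\big\|_{\Lu}
=\OL\cdot\eps\Big[(n-m)(\ups_m-\ups_n)+V_0\big(1+\log(n-m)\big)\Big]\,.
\end{equation}

\subsubsection*{Step 3.}
Let $\bar m\doteq\lfloor T/\eps\rfloor$, so that
$u^\eps(T)=S_{T-\bar m\eps}u^{\bar m}$. Divide $[0,\bar m]$ into at most
$1+T/(n_0\eps)$ consecutive intervals $[m,n]$ with integer ends and length at
most
$$
n_0\doteq\Big\lceil\sqrt{|\log\eps|/\eps}\,\Big\rceil\,.
$$
For each of them, $\|S_{T-n\eps}u^n-S_{T-m\eps}u^m\|_{\Lu}$ is at most $L$ times
the left side of \eqref{block}. The decrements of $\ups$ add up to at most
$2V_0$, and $\|u^0-\bar u\|_{\Lu}\leq\eps\,\TV(\bar u)$. Summing, we obtain
$$
\|u^\eps(T)-S_T\bar u\|_{\Lu}
=\OL\cdot\TV(\bar u)\Big[n_0\eps+\Big(\eps+\frac T{n_0}\Big)(1+\log n_0)\Big]\,.
$$
Since $1+\log n_0=\OL\cdot|\log\eps|$, this is \eqref{rate}.

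Finally, if $\bar u$ is not constant outside a bounded interval, replace it by
$\bar u(-\infty)$ for $|x|>R$. This at most doubles its total variation. By
finite propagation speed, on any given bounded interval neither $u^\eps(T)$ nor
$S_T\bar u$ is affected once $R$ is large. The bound just proved does not depend
on $R$, so it holds for $\bar u$ on every bounded interval, and hence on
$\real$. Theorem~\ref{thm:main} is proved.
\qed

\begin{remark}
\label{rem:nc}
{\rm The conservation form was used only in Remark~\ref{rem:reg}, to save one
derivative. For a strictly hyperbolic system $u_t+A(u)u_x=0$ with $A\in C^3$,
the equations \eqref{tw} are already of class $C^3$, and the results quoted from
\cite{BB,Bi1} apply. So Theorem~\ref{thm:main} holds for the vanishing viscosity
solutions of such a system, with the same proof. We do not pursue the variants
with less regular coefficients that are indicated in \cite{AM10} alongside the
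main theorem.}
\end{remark}

\end{document}
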